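# Convergence of the anomalous charges and exact non-local conservation laws in repulsive deformations of the NLS model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Riccati-type pseudo-potential method attaches an infinite tower of anomalous charges to the modified nonlinear Schrödinger (NLS) equation. The known argument for their asymptotic conservation needs a space-time reflection symmetry, and it presupposes that the charges have limits. We prove that, for every smooth repulsive potential and every sufficiently regular solution on the line, all the anomalies are absolutely integrable in space-time. No symmetry, smallness or weighted decay is assumed. Each charge therefore converges as $t\to\pm\infty$, and its total variation over all time is bounded linearly in the deformation. The limits form an infinite tower of independent, exact, non-local conserved charges. The proof also shows that every Sobolev norm of integer order stays bounded for all time. For the power deformation $|\psi|^{p-1}\psi$ with any $p\ge3$, we obtain the analogous results for the first two anomalous charges and a uniform $H^2$ bound.

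## 1 Introduction

When an integrable field theory is deformed, its higher conservation laws acquire source terms, called anomalies. Ferreira and Zakrzewski [2] called a deformation quasi-integrable when the anomalies cancel after integration over space and time. The idea has been developed for the sine-Gordon, NLS and KdV models [2–6]. Blas [1] derives the corresponding towers of quasi-conservation laws from a single deformed Riccati system, together with non-local conservation laws.

In these works the cancellation comes from parity. If a solution is invariant under a reflection of $x$ and $t$, the anomaly is odd and its integral over a symmetric time interval vanishes. This leaves three questions open. Do the charges have limits as $t\to\pm\infty$? How much can they change along a solution with no symmetry? Does the deformed model have infinitely many *independent* exact charges?

We answer these questions for the modified NLS model

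$$
i\psi_t+\psi_{xx}=V'(\rho)\psi,\qquad \rho=|\psi|^2,\quad x\in\mathbb R, \tag{1.1}
$$

with vanishing boundary conditions and a *repulsive* potential. This means that

$$
V(0)=V'(0)=0,\qquad P(\rho):=\rho V'(\rho)-V(\rho)\ge0 . \tag{1.2}
$$

The class contains the defocusing cubic–quintic and saturable models, with couplings of any size. It also contains the defocusing power deformation of [3].

The charge of order $2k$ controls the $H^k$ norm, so the questions above contain the problem of growth of Sobolev norms. For non-integrable equations, the general methods give bounds that grow polynomially in time [7–11]. Uniform bounds follow from scattering for pure powers $p\ge5$ [12, 13], but those results cover neither a cubic leading term nor $3<p<5$.

Two earlier results are closest to ours. Deift and Zhou [14] treated weak perturbations of the defocusing cubic equation by a sufficiently high power, with data in a weighted space. They obtained long-time asymptotics and infinitely many integrals of motion; see also [15]. Ifrim and Tataru [16] removed the weights and proved global dispersive bounds for a class of non-integrable cubic equations with small data; see also [17]. To our knowledge, uniform higher Sobolev bounds and convergence of the charges were not known for (1.1) with a cubic leading term, arbitrary coupling and large unweighted data. The same holds for pure powers $3<p<5$.

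Our starting point is the interaction Morawetz estimate [18], in the one-dimensional form of Planchon and Vega [19] and of Colliander, Grillakis and Tzirakis [20]. From [16] we take the idea of inserting corrected densities into the interaction functional and reading off the sign of the sextic term at equal frequencies. The new step is to use the Riccati densities themselves and to climb the tower by induction. The estimate at one order supplies the small parameter needed at the next, so neither the data nor the deformation has to be small.

Section 2 sets up the tower and states the results. Section 3 treats the first anomalous charges explicitly, with the power deformation. Section 4 treats all orders, and Section 5 constructs the non-local charges. Section 6 contains the conclusions.

## 2 Riccati-type pseudo-potential and the modified NLS model

Since $(V/\rho)'=P/\rho^2$, condition (1.2) gives $V\ge0$ and $V''(0)\ge0$. Conservation of the norm and the energy bounds the solution in $H^1$, and

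$$
N=\int\rho\,dx,\qquad E=\int\big(|\psi_x|^2+V\big)dx,\qquad \rho\le R:=(NE)^{1/2}. \tag{2.1}
$$

For smooth $V$ and $k\ge1$, equation (1.1) has a unique global solution in $C(\mathbb R;H^k)$, which depends continuously on the data [21]. We call a solution smooth if it lies in every $H^k$.

We write $\psi_a=\partial_x^a\psi$ and

$$
j[\phi]=\operatorname{Im}(\bar\phi\phi_x),\qquad T[\phi]=2|\phi_x|^2-\tfrac12\partial_x^2|\phi|^2,\qquad j=j[\psi].
$$

If $i\phi_t+\phi_{xx}=F$, then

$$
\partial_t|\phi|^2+2\partial_xj[\phi]=2\operatorname{Im}(\bar\phi F),\qquad
\partial_tj[\phi]+\partial_xT[\phi]=\operatorname{Re}(\bar F\phi_x-\bar\phi F_x). \tag{2.2}
$$

In particular,

$$
\rho_t+2j_x=0,\qquad j_t+\partial_x\big(T[\psi]+P\big)=0,\qquad \rho|\psi_x|^2=j^2+\tfrac14\rho_x^2 . \tag{2.3}
$$

### 2.1 The tower of quasi-conservation laws

Let $V$ be smooth on $[0,\infty)$. Write $V=\kappa\rho^2+W$ with $\kappa=\frac12V''(0)\ge0$, so that $W=O(\rho^3)$. The Riccati equation of [1, Section 4], with $q=\psi$ and $\bar q=-\kappa\bar\psi$, is

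$$
u_x=-2i\zeta u+\psi-\kappa\bar\psi u^2 .
$$

Its formal solution $u=\sum_{n\ge1}u_n(2i\zeta)^{-n}$ is given by

$$
u_1=\psi,\qquad u_{n+1}=-\partial_xu_n-\kappa\bar\psi\sum_{a+b=n}u_au_b . \tag{2.4}
$$

For $W=0$ one has the classical conservation law $\partial_t(\bar\psi u)=\partial_x(2\zeta\bar\psi u+i\rho-iu\bar\psi_x)$. Its coefficients are

$$
\partial_tH_n+\partial_xK_n=0,\qquad H_n=i^n\bar\psi u_{n+1},\qquad K_n=H_{n+1}+i^{n+1}\bar\psi_xu_{n+1}. \tag{2.5}
$$

The anomalous charges of the deformed model are $Q_n=\operatorname{Re}\int H_n\,dx$, $n\ge0$. Up to normalization, $Q_n$ is the charge of order $n+1$ in [1].

We choose convenient densities for them. A *monomial* is a product $\psi_{a_1}\cdots\psi_{a_d}\bar\psi_{b_1}\cdots\bar\psi_{b_d}$. Its *degree* is $2d$, its *order* is the sum of the indices, and its *height* is the largest index. Integrate by parts repeatedly on the highest factor. This turns a monomial of order $m$, up to a total derivative, into monomials of the same degree and order and of height at most $\lceil m/2\rceil$. We call these *balanced*.

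We may thus choose a real density $\sigma_n=\operatorname{Re}H_n+\partial_x\Gamma_n$ made of balanced monomials, with quadratic part as in (2.6) below. Let $J_n=\operatorname{Re}K_n-\dot\Gamma_n$, where the dot is the derivative along the undeformed flow. Degree plus order equals $n+2$ for the monomials of $\sigma_n$, and $n+3$ for those of $J_n$. The quadratic parts are

$$
\sigma^{(2)}_{2a}=|\psi_a|^2,\quad J^{(2)}_{2a}=2j[\psi_a],\qquad
\sigma^{(2)}_{2a+1}=j[\psi_a],\quad J^{(2)}_{2a+1}=T[\psi_a], \tag{2.6}
$$

where the fluxes are fixed by (2.2). Along solutions of (1.1),

$$
\partial_t\sigma_n+\partial_xJ_n=\beta_n,\qquad \frac{dQ_n}{dt}=\int\beta_n\,dx . \tag{2.7}
$$

The anomaly $\beta_n$ is the derivative of $\sigma_n$ in the direction $-iW'(\rho)\psi$. In particular, $\beta_0=0$.

Write $W'=\rho^2\omega(\rho)$. Then $\beta_n$ is a sum of monomials of degree at least $6$, order at most $n$ and height at most $\lceil n/2\rceil$. Their coefficients are constant multiples of $\omega^{(l)}(\rho)$, with $l\le\lceil n/2\rceil$, and $l=0$ in degree six.

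**Values on plane waves.** Evaluate these expressions on $\psi=\sqrt\rho\,e^{ivx}$, with $\rho$ and $v$ constant. Every monomial is then independent of $x$ and invariant under constant phase rotations. Both the undeformed flow and the deformation act as such rotations. Hence $\partial_x\Gamma_n$, $\dot\Gamma_n$ and $\beta_n$ vanish on plane waves.

On plane waves, (2.4) and (2.5) become

$$
H_0=\rho,\qquad H_{n+1}=vH_n+\kappa\sum_{a+b=n-1}H_aH_b,\qquad K_n=H_{n+1}+vH_n .
$$

Therefore

$$
\sigma_n=\rho v^n+O(\rho^2),\qquad J_n-2v\sigma_n=n\kappa\rho^2v^{n-1}+O(\rho^3). \tag{2.8}
$$

### 2.2 Main results

The unitary Fourier transform in $x$ is denoted by $\hat\psi$.

**Theorem 1.** *Let $V\in C^\infty[0,\infty)$ satisfy (1.2). Let $k\ge2$ be an integer, $\psi(0)\in H^k$, and $\delta=\|V'''\|_{C^k[0,R]}$. There is a constant $C$, depending only on $k$ and on upper bounds for $\|\psi(0)\|_{H^k}$, $R$, $\kappa$ and $\delta$, such that the following hold for $0\le n\le2k$.*

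*(a) $\sup_{t\in\mathbb R}\|\psi(t)\|_{H^k}\le C$.*

*(b) The anomalies are absolutely integrable:*

$$
\int_{\mathbb R}\int_{\mathbb R}|\beta_n|\,dx\,dt\le C\delta . \tag{2.9}
$$

*Hence $Q_n$ has total variation at most $C\delta$ on $\mathbb R$, and the limits $Q_n^\pm=\lim_{t\to\pm\infty}Q_n(t)$ exist.*

*(c) As functionals of the Cauchy data, the $Q_n^\pm$ are exactly conserved, and*

$$
Q_n^\pm=\lim_{t\to\pm\infty}\int\xi^n|\hat\psi(\xi,t)|^2d\xi . \tag{2.10}
$$

*They are independent: no non-zero real-analytic function near the origin of $\mathbb R^{2k+1}$ vanishes on $(Q_0^+,\dots,Q_{2k}^+)$ for all small data. The same holds for the $Q_n^-$.*

*(d) If $\psi(2x_\Delta-x,2t_\Delta-t)=e^{i\theta}\bar\psi(x,t)$ for some real constants $x_\Delta,t_\Delta,\theta$, then $Q_n^+=Q_n^-$.*

For $V=\kappa\rho^2+\epsilon W$, part (b) says that each charge stays within $O(\epsilon)$ of its initial value for all time. Part (d) is the parity statement of [1, 3], now with the existence of the limits proved.

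The power deformation is not smooth at $\rho=0$, and we treat it separately.

**Theorem 2.** *Let $V=\kappa\rho^{2+\epsilon}$ with $\kappa>0$ and $\epsilon\ge0$, and let $\psi(0)\in H^2$. Then $\sup_{t}\|\psi(t)\|_{H^2}\le C$. The charges $\widetilde Q_3,\widetilde Q_4$ defined in (3.3) and (3.7) have total variation at most $C\epsilon$ on $\mathbb R$. Here $C$ depends only on upper bounds for $\kappa$, $\epsilon$ and $\|\psi(0)\|_{H^2}$. The Riccati charges $Q_3,Q_4$ converge as $t\to\pm\infty$, have the same limits as $\widetilde Q_3,\widetilde Q_4$, and satisfy (2.10).*

### 2.3 Pairs of conservation laws

For integrable densities put

$$
\langle\sigma,\sigma'\rangle=\frac12\iint\operatorname{sgn}(x-y)\,\sigma(x)\sigma'(y)\,dx\,dy,\qquad |\langle\sigma,\sigma'\rangle|\le\tfrac12\|\sigma\|_1\|\sigma'\|_1 .
$$

If $\sigma_t+J_x=\beta$ and $\sigma'_t+J'_x=\beta'$, integration by parts gives

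$$
\frac d{dt}\langle\sigma,\sigma'\rangle=\int(J\sigma'-\sigma J')\,dx+\langle\beta,\sigma'\rangle+\langle\sigma,\beta'\rangle . \tag{2.11}
$$

We also use the identity behind [19, Theorem 2.2], which follows by expanding the square:

$$
\int\big(T[\phi]|\chi|^2-4j[\phi]j[\chi]+|\phi|^2T[\chi]\big)dx=2\int|\partial_x(\phi\bar\chi)|^2dx . \tag{2.12}
$$

Applied to (2.3), these give $\frac d{dt}\langle j,\rho\rangle=\int(\rho_x^2+\rho P)\,dx$. Since $P\ge0$, we recover the known estimate [19, 20]

$$
\int_{\mathbb R}\int_{\mathbb R}\rho_x^2\,dx\,dt\le N^{3/2}E^{1/2}. \tag{2.13}
$$

Finally, integrating $\partial_x|f|^{3/2}$ gives

$$
\|f\|_\infty^3\le\tfrac94\|f\|_1\|f_x\|_2^2 . \tag{2.14}
$$

With $f=\rho$, this shows that on every time interval $I$

$$
\int_I\|\psi\|_\infty^6\,dt\le\tfrac94N\int_I\!\int\rho_x^2\,dx\,dt . \tag{2.15}
$$

## 3 The first anomalous charges and the power deformation

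Until the last step of this section, $V$ is smooth and convex and $\psi$ is smooth. Put $\nu=V/\rho$ and $\delta_0=\sup_{[0,R]}\rho|V'''|$. Constants depend only on upper bounds for $\|\psi(0)\|_{H^2}$, $R$, $\sup_{[0,R]}V''$ and $\delta_0$. From $\nu''=\int_0^1s^2V'''(s\rho)\,ds$ and $\rho\nu'''=V'''-3\nu''$ we get

$$
\rho|\nu''|+\rho^2|\nu'''|\le3\delta_0 . \tag{3.1}
$$

We adapt each charge to the potential so that its anomaly is cubic in gradients.

**The order $n=2$.** The energy density $e=|\psi_x|^2+V$ satisfies

$$
e_t+2\partial_x\big(j[\psi_x]+V'j\big)=0 . \tag{3.2}
$$

**The order $n=3$.** Apply (2.2) to $\phi=\psi_x$, with $F=V'\psi_x+V''\rho_x\psi$. This gives

$$
\partial_tj[\psi_x]+\partial_xT[\psi_x]=-3V''\rho_x|\psi_x|^2-\tfrac12V'''\rho_x^3 .
$$

By (2.3), with $G(\rho)=3\int_0^\rho VV''\ge0$,

$$
\partial_t(3\nu j)+\partial_x\Big[3(V'+\nu)|\psi_x|^2-\tfrac32\nu\rho_{xx}+G\Big]=3V''\rho_x|\psi_x|^2 .
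$$

Let $\widetilde J_3$ be the sum of these two fluxes, and set

$$
\widetilde\sigma_3=j[\psi_x]+3\nu j,\qquad \widetilde Q_3=\int\widetilde\sigma_3\,dx . \tag{3.3}
$$

Adding the two laws, we obtain

$$
\partial_t\widetilde\sigma_3+\partial_x\widetilde J_3=-\tfrac12V'''\rho_x^3 . \tag{3.4}
$$

**The order $n=4$.** As in [10], we start from $\int|\psi_t|^2$. Apply (2.2) to $\phi=\psi_t$:

$$
\frac d{dt}\int|\psi_t|^2=\int V''\rho_t\big(2|\psi_x|^2-\rho_{xx}+2\rho V'\big)
=\int\rho_tV''\Big(\frac{2j^2}{\rho}+\frac{\rho_x^2}{2\rho}-\rho_{xx}+2\rho V'\Big). \tag{3.5}
$$

Integrals with $\rho$ in a denominator are taken over $\{\rho>0\}$. This loses nothing, because $j$, $j_x$, $\rho_x$ and $\rho_t$ vanish wherever $\psi$ does. Define

$$
f=\frac{2V'}\rho-\frac{6V}{\rho^2},\qquad h=\frac{2V'}{\rho^2}-\frac{4V}{\rho^3},\qquad g=V''+\frac f2,\qquad L=\int_0^\rho fP' .
$$

The functions $f$ and $g$ are smooth and bounded by $C$. Differentiation gives

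$$
h'=\frac{f'}\rho,\qquad -2f'+\frac{4f}\rho-12h=-\frac{4V''}\rho,\qquad
\frac{f'}\rho+\frac{f''}2=\nu''',\qquad \frac{V''+f}\rho+f'+V'''=6\nu''+\rho\nu''' .
$$

By (2.3),

$$
\frac d{dt}\int fj^2=\int\Big[-2f'j^2j_x+(fj_x+f'\rho_xj)\Big(\frac{4j^2}\rho+\frac{\rho_x^2}\rho-\rho_{xx}+2P\Big)\Big].
$$

Integrate by parts in the terms $4h'\rho_xj^3$ and $-f'j\rho_x\rho_{xx}$, and in the terms containing $P$. For the first, work on each component of $\{\rho>0\}$; there are no boundary terms, since $|hj^3|\le C|\psi||\psi_x|^3$. Using $j_x=-\frac12\rho_t$, we find

$$
\frac d{dt}\int fj^2=\int\rho_t\Big[\frac{2V''j^2}\rho-\Big(\frac f{2\rho}+\frac{f'}4\Big)\rho_x^2+\frac f2\rho_{xx}-L\Big]+\int\nu'''j\rho_x^3 . \tag{3.6}
$$

Also, $\frac d{dt}\int\frac12g\rho_x^2=-\int\rho_t\big(\frac12g'\rho_x^2+g\rho_{xx}\big)$. Let $Z'=2\rho V'V''+L$ with $Z(0)=0$, so that $|Z|\le C\rho^3$, and define

$$
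\widetilde Q_4=\int\Big[|\psi_{xx}-V'\psi|^2-fj^2-\tfrac12g\rho_x^2-Z(\rho)\Big]dx . \tag{3.7}
$$

Combining (3.5) and (3.6), the terms $\rho_tj^2$ and $\rho_t\rho_{xx}$ cancel, and

$$
\frac{d\widetilde Q_4}{dt}=-\int\Big[(6\nu''+\rho\nu''')\,j_x\rho_x^2+\nu'''j\rho_x^3\Big]dx . \tag{3.8}
$$

For $V=\kappa\rho^2$ the anomalies (3.4) and (3.8) vanish, and $\widetilde Q_3,\widetilde Q_4$ reduce to $Q_3,Q_4$.

### 3.1 Space-time bounds for the anomalies

Put $z=\bar\psi\psi_x=\frac12\rho_x+ij$ and $w=\psi\psi_{xx}-\psi_x^2$. One checks the pointwise identities

$$
\psi z_x-\bar\psi w=\rho_x\psi_x,\qquad |z_x|^2-|w|^2=\rho_x\,\partial_x|\psi_x|^2 . \tag{3.9}
$$

Let $Y=|z_x|+|w|$. The first identity gives $|\rho_x||\psi_x|\le|\psi|Y$, and hence

$$
\rho_x^2\le2\rho Y,\qquad |j\rho_x|\le\rho Y .
$$

Together with (3.1), this shows that

$$
|V'''\rho_x^3|\le2\delta_0|\rho_x|Y,\qquad \Big|\frac{d\widetilde Q_4}{dt}\Big|\le C\delta_0\int Y^2dx . \tag{3.10}
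$$

Fix a compact time interval $I\ni0$. Let $A=1+\sup_I\|\psi\|_{H^2}$ and $D=\|Y\|_{L^2(I\times\mathbb R)}$. We apply (2.11) to the laws (2.3), (3.2) and (3.4). The terms that do not involve $V$ are given by (2.12). In the others we eliminate $j^2$ by (2.3) and integrate $-2V\rho_{xx}$ by parts. The result is

$$
\begin{aligned}
\frac d{dt}\big(\langle\widetilde\sigma_3,\rho\rangle-\langle e,j\rangle\big)
={}&\int\Big[2|z_x|^2+2P|\psi_x|^2+\tfrac12(3\nu+5V')\rho_x^2+\rho G+VP\Big]dx\\
&-\tfrac12\langle V'''\rho_x^3,\rho\rangle .
\end{aligned}
$$

All terms in the square brackets are non-negative, and the functional on the left is bounded by $CA$. By (2.13) and (3.10),

$$
\|z_x\|^2_{L^2(I\times\mathbb R)}\le CA+CD .
$$

To control $w$, use (2.3), the second identity in (3.9), and $|z_x|^2=\frac14\rho_{xx}^2+j_x^2$. They give

$$
\frac d{dt}\int\rho j_x\,dx=\int\big(\rho_{xx}^2-2|w|^2+\rho V''\rho_x^2\big)dx .
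$$

Here $|\int\rho j_x|=|\int\rho_xj|\le C$. With (2.13), we get $\|w\|^2\le2\|z_x\|^2+C$ in $L^2(I\times\mathbb R)$. Thus $D^2\le CA+CD$, and so $D^2\le CA$.

On the other hand, $|\widetilde Q_4-\|\psi_{xx}\|_2^2|\le CA$. Then (3.10) yields $A^2\le CA+CD^2\le CA$. Hence $A$ and $D$ are bounded independently of $I$, and

$$
\sup_t\|\psi(t)\|_{H^2}\le C,\qquad \int_{\mathbb R}\Big(\Big|\frac{d\widetilde Q_3}{dt}\Big|+\Big|\frac{d\widetilde Q_4}{dt}\Big|\Big)dt\le C\delta_0 . \tag{3.11}
$$

### 3.2 The power deformation

Now let $V=\kappa\rho^{2+\epsilon}$. The nonlinearity $\mathcal F(\psi)=V'(|\psi|^2)\psi$ is of class $C^2$, and the solution exists globally in $H^2$ [21].

For $0<\mu\le1$ define a smooth convex potential by $V_\mu''(\rho)=V''(\rho+\mu)$ and $V_\mu(0)=V_\mu'(0)=0$. On bounded intervals we have $V_\mu''\le C$ and $\rho|V_\mu'''|\le C\epsilon$, uniformly in $\mu$. Let $\psi^\mu$ be the solutions for $V_\mu$ with smooth data converging to $\psi(0)$ in $H^2$. They satisfy (2.13) and (3.11) uniformly, with $\delta_0\le C\epsilon$.

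The second derivatives of the nonlinearities $\mathcal F_\mu$ are $O(|\psi|)$ uniformly in $\mu$, and they converge locally uniformly away from $\psi=0$. So $\mathcal F_\mu\to\mathcal F$ in $C^2_{\rm loc}$. On a compact time interval, Duhamel's formula and Gronwall's inequality give $\psi^\mu\to\psi$ in $L^2$, hence also in $L^\infty$. The chain rule then gives

$$
\|\mathcal F_\mu(\psi^\mu)-\mathcal F(\psi)\|_{H^2}\le C\|\psi^\mu-\psi\|_{H^2}+o(1),
$$

and Gronwall's inequality gives convergence in $H^2$.

Since $V_\mu''\to V''$ locally uniformly, the coefficients in (3.3) and (3.7) converge locally uniformly. Hence the charges converge at each time. Total variation is lower semicontinuous under pointwise limits, so the bounds (3.11) and (2.13) pass to $\psi$. This proves Theorem 2, except for its last sentence, which is proved in Section 5.

## 4 The infinite tower of anomalous charges

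We now prove parts (a) and (b) of Theorem 1. Let $V$ be smooth and repulsive; convexity is no longer needed. We first take $\psi$ smooth. For a time interval $I$, put

$$
D_m(I)^2=\sum_{a+b\le m}\|\partial_x(\psi_a\bar\psi_b)\|^2_{L^2(I\times\mathbb R)} .
$$

We show by induction on $k$ that

$$
\sup_t\|\psi(t)\|_{H^k}+D_{k-1}(\mathbb R)\le C . \tag{4.1}
$$

For $k=1$ this follows from (2.1) and (2.13). Let $k\ge2$, and assume (4.1) with $k-1$ in place of $k$. For a compact interval $I$, set

$$
\mathcal N=1+\sup_I\|\psi\|_{H^k}+D_{k-1}(I),\qquad \eta=D_{k-2}(I)\le C .
$$

Constants do not depend on $I$, and space-time norms are taken over $I\times\mathbb R$. By the induction hypothesis and (2.15),

$$
\|\psi_a\|_\infty\le C\ \ (a\le k-2),\qquad \|\psi_{k-1}\|_\infty\le C\mathcal N^{1/2},\qquad \|\psi\|^3_{L^6_tL^\infty_x}\le C\eta . \tag{4.2}
$$

We need a standard product estimate. The Gagliardo–Nirenberg inequality [22] states that $\|\psi_a\|_{2k/a}\le C\|\psi\|_\infty^{1-a/k}\|\psi_k\|_2^{a/k}$ for $0\le a\le k$. Interpolating with $L^2$ gives

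$$
\|\psi_a\|_r\le C\|\psi\|_\infty^{1-2/r}\|\psi\|_{H^k}^{2/r},\qquad 2\le r\le2k/a .
$$

Let $s\in\{1,2\}$ and $m\ge2$, and suppose that $a_i\le k$ and $\sum a_i\le2k/s$. Hölder's inequality then gives

$$
\|\psi_{a_1}\cdots\psi_{a_m}\|_{L^s_x}\le C\|\psi\|_\infty^{m-2/s}\|\psi\|_{H^k}^{2/s}. \tag{4.3}
$$

### 4.1 Moving derivatives between factors

The basic identity is

$$
\psi_{a+1}\bar\psi_b=-\psi_a\bar\psi_{b+1}+\partial_x(\psi_a\bar\psi_b). \tag{4.4}
$$

A *move* transfers one derivative between two factors whose indices sum to at most $k$. Its error, the last term of (4.4), is controlled by $D_{k-1}$. A move creates no index larger than $k$, and it preserves the value on plane waves. In a product of absolute values, moves may be made between any two factors, since conjugation is then irrelevant.

**Lemma 1.** *If $a_i\le k$ and $a_1+a_2+a_3+a_4\le2k-1$, then*

$$
\|\psi_{a_1}\psi_{a_2}\psi_{a_3}\psi_{a_4}\|_{L^2_{t,x}}\le C\mathcal N^2 .
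$$

*Proof.* Order the indices so that $a_1\ge a_2\ge a_3\ge a_4$. Then $a_2\le k-1$ and $a_3+a_4\le k-1$. Move all derivatives from the fourth factor to the third.

The fourth factor can now act as a relay. It takes one derivative from the third factor. It passes it to the first factor if that index is below $k$, or else to the second if that index is below $k-1$. As long as the third index is positive, one of these is possible, because the total is at most $2k-1$.

After boundedly many moves we reach $|\psi_c||\psi_d||\psi|^2$, with $c\le k$ and $d\le k-1$. By (2.14) and (4.2), its $L^2_{t,x}$ norm is at most

$$
\|\psi_c\|_{L^\infty_tL^2_x}\,\|\psi_d\bar\psi\|_{L^3_tL^\infty_x}\,\|\psi\|_{L^6_tL^\infty_x}\le C\mathcal N\,D_{k-1}^{2/3}\le C\mathcal N^2 .
$$

Each move contributes an error $|\partial_x(\psi_a\bar\psi_b)||\psi_l||\psi_m|$, with $a+b\le k-1$, $m\le l\le k$ and $a+b+l+m\le2k-2$. If $l\le k-1$, its norm is at most $CD_{k-1}\mathcal N$ by (4.2).

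If $l=k$, then $a+b\le k-2$ and $m\le k-2$. In this case both $\partial_x(\psi_a\bar\psi_b)$ and

$$
\partial_x^2(\psi_a\bar\psi_b)=\partial_x(\psi_{a+1}\bar\psi_b)+\partial_x(\psi_a\bar\psi_{b+1})
$$

are bounded in $L^2_{t,x}$ by $CD_{k-1}$. So $\partial_x(\psi_a\bar\psi_b)$ is bounded in $L^2_tL^\infty_x$ by $CD_{k-1}$. Placing $\psi_k$ in $L^\infty_tL^2_x$ and $\psi_m$ in $L^\infty_{t,x}$ again gives $CD_{k-1}\mathcal N$. ∎

**Lemma 2.** *Let $F=\sum c_M(\rho)M$ be a finite sum over monomials $M$ of degree at least $6$, order at most $2k$ and height at most $k$. Suppose that, for each $v$, the value of $F$ on plane waves is $O(\rho^4)$ as $\rho\to0$. Then*

$$
\|F\|_{L^1_{t,x}}\le C\,\|c\|\,\eta\,\mathcal N^2 .
$$

*Here $\|c\|$ is the sum of the $C^1[0,R]$ norms of the coefficients in degree six and of the supremum norms of the others.*

*Proof.* By (4.3) with $s=1$ and (4.2), a monomial of degree at least $8$ has $L^1_{t,x}$ norm at most $C\eta^2\mathcal N^2\le C\eta\mathcal N^2$. In degree six, write $c_M(\rho)=c_M(0)+O(\rho)$; the remainder is covered by the same bound. So we may assume that $F$ is a sextic polynomial that vanishes on plane waves.

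We claim that every sextic monomial of order $m\le2k$ and height at most $k$ can be transformed by moves into a multiple of

$$
M_m^*=\rho^2\psi_{\lceil m/2\rceil}\bar\psi_{\lfloor m/2\rfloor}.
$$

Now each move must involve one unbarred and one barred factor. Let the unbarred indices be $a_1\ge a_2\ge a_3$ and the barred ones $b_1\ge b_2\ge b_3$. Since $2a_2+3b_3\le2k$, we have $a_2+b_3\le k$. Likewise $b_2+a_3\le k$. We can therefore empty the factors with indices $a_3$ and $b_3$.

The two empty factors now act as relays. A derivative can be moved from any of the other four factors to the relay of opposite type. It can be moved from one relay to the other. It can be moved from a relay to any factor of opposite type whose index is below $k$. In this way we reach $M_m^*$, which proves the claim.

Moves preserve values on plane waves, and $M_m^*$ has the value $\rho^3v^m$ up to a factor of modulus one. Hence the total coefficient of each $M_m^*$ in $F$ is zero. So $F$ is a sum of errors $\partial_x(\psi_a\bar\psi_b)\,\Pi$. Here $a+b\le k-1$, and $\Pi$ is a product of four factors of height at most $k$ and order at most $2k-1-a-b$.

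If $a+b\le k-2$, the first factor has $L^2_{t,x}$ norm at most $\eta$, and Lemma 1 applies to $\Pi$. If $a+b=k-1$, the first factor has norm at most $\mathcal N$, and $\Pi$ has order at most $k$. Then (4.3) with $s=2$ and (4.2) give $\|\Pi\|_{L^2_{t,x}}\le C\eta\mathcal N$. In both cases the Cauchy–Schwarz inequality completes the proof. ∎

The anomalies described in Section 2.1 satisfy the hypotheses of Lemma 2. Since $\omega(\rho)=\int_0^1(1-s)V'''(s\rho)\,ds$, their coefficients satisfy $\|c\|\le C\delta$. Thus

$$
\|\beta_n\|_{L^1_{t,x}}\le C\delta\,\eta\,\mathcal N^2,\qquad n\le2k . \tag{4.5}
$$

### 4.2 The inductive step

For $n\le2k$, the non-quadratic part of $\sigma_n$ has order at most $2k-2$ and height at most $k-1$. By (4.3), with $k-1$ in place of $k$,

$$
\|\sigma_n-\sigma_n^{(2)}\|_1\le C\|\psi\|_\infty^2\le C . \tag{4.6}
$$

In particular,

$$
\|\sigma_n\|_1\le C\quad(n\le2k-2),\qquad \|\sigma_{2k-1}\|_1\le C\mathcal N . \tag{4.7}
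$$

**The charge of order $2k$.** Let $t_0\in I$. From (2.6), (2.7), (4.5) and (4.6),

$$
\sup_I\|\psi\|_{H^k}^2\le\|\psi(t_0)\|_{H^k}^2+C+C\eta\mathcal N^2 . \tag{4.8}
$$

**The interaction functionals.** For $a+b=k-1$, consider

$$
\mathcal I_{ab}=\langle\sigma_{2a+1},\sigma_{2b}\rangle-\langle\sigma_{2a},\sigma_{2b+1}\rangle .
$$

By (4.7), $|\mathcal I_{ab}|\le C\mathcal N$. By (2.11), $\frac d{dt}\mathcal I_{ab}=\int B_{ab}\,dx+\mathcal E_{ab}$, where

$$
B_{ab}=J_{2a+1}\sigma_{2b}-\sigma_{2a+1}J_{2b}-J_{2a}\sigma_{2b+1}+\sigma_{2a}J_{2b+1}.
$$

The error $\mathcal E_{ab}$ consists of four terms $\pm\langle\beta_n,\sigma_{n'}\rangle$ with $n+n'=2k-1$. The only density among them not bounded by $C$ in (4.7) is $\sigma_{2k-1}$, and it is paired with $\beta_0=0$. Hence (4.5) gives

$$
\int_I|\mathcal E_{ab}|\,dt\le C\eta\mathcal N^2 .
$$

By (2.6) and (2.12), the quartic part of $B_{ab}$ integrates to $2\int|\partial_x(\psi_a\bar\psi_b)|^2dx$. The rest of $B_{ab}$ is a polynomial of degree at least $6$ and order at most $2k-2$. On plane waves, (2.8) gives

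$$
J_n\sigma_{n'}-\sigma_nJ_{n'}=(n-n')\kappa\rho^3v^{n+n'-1}+O(\rho^4).
$$

The two values of $n-n'$ that occur in $B_{ab}$ differ by $2$. Therefore, on plane waves,

$$
B_{ab}=2\kappa\rho^3v^{2k-2}+O(\rho^4).
$$

Balance the non-quartic part of $B_{ab}$, and subtract $2\kappa\rho^2|\psi_{k-1}|^2$. What remains is a polynomial $F_{ab}$ satisfying the hypotheses of Lemma 2, and

$$
\frac d{dt}\mathcal I_{ab}=2\int|\partial_x(\psi_a\bar\psi_b)|^2dx+2\kappa\int\rho^2|\psi_{k-1}|^2dx+\int F_{ab}\,dx+\mathcal E_{ab}. \tag{4.9}
$$

The second term is non-negative because $\kappa\ge0$. Integrating over $I$ and summing over $a+b=k-1$, we get

$$
D_{k-1}(I)^2\le C\mathcal N+C\eta\mathcal N^2 . \tag{4.10}
$$

**Closing the estimate.** Together, (4.8) and (4.10) give

$$
\mathcal N^2\le C\|\psi(t_0)\|_{H^k}^2+C\mathcal N+C\eta\mathcal N^2 .
$$

The quantity $\mathcal N$ is finite because $\psi$ is smooth and $I$ is compact. So there is $\eta_0>0$, independent of $I$, such that

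$$
D_{k-2}(I)\le\eta_0\quad\Longrightarrow\quad\mathcal N\le C\big(1+\|\psi(t_0)\|_{H^k}\big).
$$

By the induction hypothesis, each time half-line splits into at most $1+D_{k-2}(\mathbb R)^2/\eta_0^2$ intervals on which $D_{k-2}\le\eta_0$. Apply the last bound on these intervals in succession, exhausting the unbounded one by compact intervals. This proves (4.1). Then (4.5), with $I$ increasing to $\mathbb R$, gives (2.9).

For $\psi(0)\in H^k$, approximate the data by smooth functions. The solutions converge in $H^k$ on compact time intervals. For $n\le2k$, the maps $\psi\mapsto\sigma_n$ and $\psi\mapsto\beta_n$ are continuous from $H^k$ to $L^1$. So (4.1), (2.9) and the time-integrated form of (2.7) pass to the limit. This proves parts (a) and (b) of Theorem 1.

## 5 Non-local conservation laws

**Exact conservation.** By (2.9), the integral in

$$
Q_n^\pm=Q_n(t)+\int_t^{\pm\infty}\!\!\int\beta_n\,dx\,ds \tag{5.1}
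$$

converges absolutely. The right side is a functional of the Cauchy data at time $t$, and its value does not depend on $t$. It is therefore an exact, non-local conserved charge. Integrals of motion were defined through limits along the flow in [14], for weak perturbations and weighted data.

**Identification of the limits.** In both theorems $\psi$ is bounded in $H^2$, so $\psi_t$ is bounded in $L^2$. Hence $\|\psi(t)-\psi(s)\|_\infty\le C|t-s|^{1/2}$. By (2.13) and (2.15), the uniformly continuous function $t\mapsto\|\psi(t)\|_\infty$ belongs to $L^6(\mathbb R)$. It therefore tends to zero as $t\to\pm\infty$.

Now $\int\sigma_n^{(2)}dx=\int\xi^n|\hat\psi|^2d\xi$, so (4.6) gives (2.10). In the setting of Theorem 2, both $Q_n$ and $\widetilde Q_n$, for $n=3,4$, differ from $\int\sigma_n^{(2)}dx$ by $O(\|\psi\|_\infty^2)$. This completes the proof of Theorem 2.

**Independence.** Fix a Schwartz function $\phi$, and let $\psi(0)=\lambda\phi$ with $\lambda\to0$. The function $\psi/\lambda$ solves (1.1) with data $\phi$ and the repulsive potential $\lambda^{-2}V(\lambda^2\rho)$. For this potential $\kappa$ is $O(\lambda^2)$ and $\delta$ is $O(\lambda^4)$, while the constant in Theorem 1 stays bounded. By (2.9) and (2.10),

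$$
Q_n^\pm(\lambda\phi)=\lambda^2m_n(\phi)+O(\lambda^4),\qquad m_n(\phi)=\int\xi^n|\hat\phi|^2d\xi . \tag{5.2}
$$

The vectors $(m_0,\dots,m_{2k})$ cover an open set. To see this, take $\hat\phi=\sum_{l=0}^{2k}c_l^{1/2}\vartheta(\xi-l)$, where $c_l>0$ and $\vartheta\ne0$ is smooth and supported in $(-\frac12,\frac12)$. The map from $c$ to $m$ is linear. Its matrix is the product of an invertible triangular matrix and the Vandermonde matrix $(l^n)$, so it is invertible.

Suppose that a non-zero analytic function vanished on the charges of all small data. By (5.2), its lowest non-zero homogeneous part would vanish on this open set. That is impossible, and part (c) is proved.

**Reflection-symmetric solutions.** Under the hypothesis of part (d), $|\hat\psi(\xi,2t_\Delta-t)|=|\hat\psi(\xi,t)|$. Then (2.10) gives $Q_n^+=Q_n^-$. This completes the proof of Theorem 1.

## 6 Conclusions and discussions

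For smooth repulsive deformations of the NLS model, the whole Riccati tower is controlled along every solution of the corresponding regularity. The anomalies are absolutely integrable, the charges converge, and their limits are independent exact charges of the deformed model. Parity is needed only to equate the past and future limits. Without it, the two limits differ by at most $C\delta$, and we do not claim that they are equal.

By (2.10), the norms $\|\partial_x^a\psi(t)\|_2$ converge for all $a\le k$. These models therefore have no unbounded transfer of energy to high frequencies. At the level of $H^2$, the same holds for every defocusing power $p=3+2\epsilon\ge3$.

The results concern the NLS branch of [1], in a class without solitary waves. Some such restriction is necessary for absolute integrability. On a solitary wave the anomaly density (3.4) is a rigidly moving function, so its space-time $L^1$ norm is infinite unless it vanishes identically. An extension to bright or dark solitons would have to use cancellations inside each soliton.

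The identity (2.11) applies to any pair of local balance laws. It is natural to ask whether the induction of Section 4 has an analogue for the relativistic and KdV towers of [1]. That question remains open here.
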